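# Framed disks and mirror symmetry for compact toric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fukaya, Oh, Ohta and Ono which identifies the big quantum cohomology of a compact toric manifold with the Jacobian ring of its potential function, and the Poincaré pairing with the residue pairing. Both identifications are deduced from the argument principle on two-dimensional moduli spaces of framed disks, taken modulo the torus. No holomorphic annuli are used.

## 1. Introduction

### 1.1. Introduction

The aim of this paper is a short proof of the following mirror theorem. Let $X$ be a compact toric Kähler manifold, Fano or not, and let $\mathfrak b$ be a torus-invariant cycle with coefficients in the Novikov ring $\Lambda_0$. Holomorphic disks with boundary on a torus orbit define a potential function $\mathfrak{PO}_{\mathfrak b}$, whose derivative in $\mathfrak b$ is the Kodaira–Spencer map $\mathfrak{ks}_{\mathfrak b}$. The definitions are recalled in Section 1.3.

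**Theorem 1.1.1** (Fukaya–Oh–Ohta–Ono [FOOO]).

1. *The map $\mathfrak{ks}_{\mathfrak b}:(H(X;\Lambda_0),\cup^{\mathfrak b})\to\mathrm{Jac}(\mathfrak{PO}_{\mathfrak b})$ is a ring isomorphism.*
2. *If $\mathfrak{PO}_{\mathfrak b}$ is a Morse function, then $\mathfrak{ks}_{\mathfrak b}$ carries the Poincaré pairing on $H(X;\Lambda)$ to the residue pairing.*

The original proof of (1) first shows that $\mathfrak{ks}_{\mathfrak b}$ is well defined and multiplicative modulo the Jacobian ideal. It then proves bijectivity using Seidel elements and a flat family of schemes. Smith [S] replaced the second step by a short Cohen–Macaulay argument, quoting the first step from [FOOO]. The proofs of (2) known to us use moduli spaces of holomorphic annuli and their orientations.

We work instead with equivariant cohomology, and obtain both statements from one computation of a winding number. Multiplicativity then holds before passing to the Jacobian ring, and bijectivity is the identification of equivariant cohomology with the Stanley–Reisner ring. The same computation, carried out over $\mathbb CP^1$, gives a differential equation for the pairing. Its initial value is supplied by the fixed point formula.

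**Remark 1.1.2.** The following ideas come from earlier work.

1. Dividing disk moduli spaces by the torus is due to [FOOO1, FOOO2]. Our identity (2.3) is a variant of the degeneration in [FOOO, §2.6], and Lemma 3.2.1 is a variant of the comparison of perturbations in [FOOO, §3.3]. Equivariant disk potentials are studied in [KLZ, X].
2. The description of the mirror ring as a deformation of the Stanley–Reisner ring follows Iritani [I] and Smith [S].
3. Iritani [I] constructs a mirror of big equivariant quantum cohomology from shift operators, and the pairings are matched in [CCIT]. These algebraic results are the models for Theorems 1.3.1 and 1.3.2. We do not use them.
4. Deriving a differential equation from rotations of parametrized curves goes back to Givental [G]. Identity (2.4) is a numerical counterpart of the compatibility of the cyclic open–closed map with connections [GPS, H]. That flatness fixes a pairing up to a constant is used in [GPS].
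5. The Clifford structure of Floer cohomology is due to Cho [C]. Cho, Lee and Shin [CLS] rewrote Theorem 1.1.1(2) as a Hessian formula corrected by the square of a ratio of volume classes. Here that ratio is computed as a count of framed disks.

**Remark 1.1.3.** The objects in Theorem 1.1.1 are defined from certain Kuranishi structures and perturbations, constructed in [FOOO, §§3.2, 4.3, 4.4] following [FOOO1, FOOO2, F]. We take these as part of the statement and do not shorten their construction. No other result of [FOOO] is used.

Section 2.1 defines the disk counts and Section 2.2 proves the relation among them. Statement (1) follows in Section 2.3. Section 3.1 expresses the Poincaré pairing through the Hessian and a series $c$. Sections 3.2 and 3.3 do the same for the residue pairing, and Section 3.4 concludes.

### 1.2. Notations and terminologies

Let $\Lambda_+\subset\Lambda_0\subset\Lambda$ be the maximal ideal, the ring and the field of Novikov series in $T$ over $\mathbb C$. Let $n=\dim_{\mathbb C}X$, and let $\mathbb T$ be the compact torus. The moment polytope is $P=\{\ell_1,\dots,\ell_m\ge0\}$, where $\ell_j$ has gradient $v_j\in\mathbb Z^n$. The toric divisors are $D_j$, and $L=L(u)$ is the orbit over $u\in\operatorname{Int}P$.

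The group $H_2(X,L)$ has a basis $\beta_j$ dual to the $D_j$, with $\partial\beta_j=v_j$, Maslov index $\mu(\beta_j)=2$ and area $2\pi\ell_j(u)$. The class of a stable disk is a sum of $\beta_j$'s and classes of holomorphic spheres. Up to $\mathbb T$ and reparametrization there is one disk of class $\beta_j$; it is regular and counts $+1$ ([CO], [FOOO1, Theorem 11.1]).

Let $\mathcal I$ be the set of $I\in\mathbb Z_{\ge0}^m$ such that the $D_j$ with $I_j>0$ have a common point. The equivariant cohomology $H_{\mathbb T}=H^*_{\mathbb T}(X;\mathbb C)$ is the Stanley–Reisner ring: the monomials $D^I$ with $I\in\mathcal I$ form a basis, and the others vanish [BDP]. It is finite and free over $\mathbb C[\lambda_1,\dots,\lambda_n]$, where $\lambda_k=\sum_jv_{j,k}D_j$, and $H_{\mathbb T}/(\lambda)=H(X;\mathbb C)$. The squarefree monomials are the classes of the faces of $P$.

We use three formal rings.

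* Let $\mathrm{NE}\subset H_2(X;\mathbb Z)$ consist of the classes that are nonnegative on all Kähler classes. Take a variable $t_J$ for each face $D^J$ with $|J|\ge2$. Let $\mathcal B$ be the ring of power series in the $t_J$ and the $Q^A$, $A\in\mathrm{NE}$. It is a complete local ring, with maximal ideal $\mathfrak n$.
* Let $\mathcal Q$ be the module of such series with coefficients in $H_{\mathbb T}$. It carries the equivariant quantum product $*$ at the point $\mathbf t=\sum t_JD^J$. This is a commutative unital Frobenius algebra over $\mathbb C[\lambda]$ for the equivariant Poincaré pairing, and $*$ is the cup product modulo $\mathfrak n$ [G].
* Each $\beta\in H_2(X,L)$ is uniquely $A+\sum I_j\beta_j$ with $A\in H_2(X)$ and $I\in\mathcal I$. We write $z^\beta=Q^Az^I$ and $z_j=z^{\beta_j}$. Let $\mathcal R$ be the ring of series in $Q$ and $t$ whose coefficients are finite combinations of the $z^I$, with $z^\beta z^{\beta'}=z^{\beta+\beta'}$.

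To justify the last definition, let $\beta=\sum k_j\beta_j$ with $k_j\ge0$. For any toric Kähler form, $\omega(A)=2\pi\sum k_j\ell_j(p)$, where $p$ is an interior point of the face cut out by $I$. So $A\in\mathrm{NE}$, and $A=0$ exactly when $(k_j)\in\mathcal I$. In particular $z_j\mapsto D_j$ identifies $\mathcal R/\mathfrak n\mathcal R$ with $H_{\mathbb T}$.

The grading is $\deg D_j=\deg z_j=1$, $\deg Q^A=c_1(A)$ and $\deg t_J=1-|J|$. Define derivations of $\mathcal R$ by $\partial_kz^\beta=(\partial\beta)_kz^\beta$. We write $f_k=\partial_kf$ and $\operatorname{Hess}f=\det(f_{kl})$.

Let $\mathcal M_{k;l}(\beta)$ be the space of stable disks with $k\ge0$ boundary and $l$ interior marked points. The data mentioned in Remark 1.1.3 satisfy the following.

**Condition 1.2.1.** The spaces $\mathcal M_{k;l}(\beta)$ have oriented Kuranishi structures with corners. Their obstruction spaces are $\mathbb T$-equivariant and independent of the boundary marked points. On a curve with boundary nodes, the obstruction space is the direct sum of those of the disk components, each taken with its sphere bubbles.

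We use the standard operations on Kuranishi spaces [FO, F, FOOO2, FOOO4]. Structures and perturbations can be pulled back along forgetful maps. A transversal perturbation of the boundary, compatible at the corners, extends to a perturbation transversal on every stratum. Stokes' theorem and the composition formula for fiber products hold. A space of negative dimension becomes empty when perturbed by a multisection.

### 1.3. Statement of the results

Write $\mathfrak b=w_0+\mathfrak b_2+\sum_{|J|\ge2}w_JD^J$ with $\mathfrak b_2=\sum w_jD_j$. In Section 2.1 we define the generating series $W\in\mathcal R$ of disks with one boundary point, modulo $\mathbb T$. By definition, $\mathfrak{PO}_{\mathfrak b}-w_0$ is obtained from $W$ by substituting
$$t_J\mapsto w_J,\qquad z^\beta\mapsto e^{\mathfrak b_2\cdot\beta}\,T^{\omega(\beta)/2\pi}\,y(u)^{\partial\beta},\qquad y_k(u)=T^{-u_k}y_k.\tag{1.1}$$

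Let $R$ be the ring of Laurent series in $y$ that converge, with nonnegative valuation, over every point of $\operatorname{Int}P$. Its topology is uniform convergence over compact subsets. Then $\mathrm{Jac}(\mathfrak{PO}_{\mathfrak b})$ is the quotient of $R$ by the closure of the ideal generated by the $y_k\partial\mathfrak{PO}_{\mathfrak b}/\partial y_k$. The map $\mathfrak{ks}_{\mathfrak b}$ is defined on a basis of $H(X)$ consisting of faces, and sends a face to the derivative of $\mathfrak{PO}_{\mathfrak b}$ in the corresponding coefficient of $\mathfrak b$.

Critical points are required to have valuation in $\operatorname{Int}P$. Let $\mathfrak y$ be one, with valuation $u$. Write $\mathfrak y(u)=e^{b_0+b_+}$ with $b_0\in H^1(L;\mathbb C)$ and $b_+\in H^1(L;\Lambda_+)$. The invariant forms $H(L;\Lambda_0)$ carry two unital $A_\infty$ structures, both twisted by $\mathfrak b$ and $b_0$.

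* The structure $\mathfrak m$ uses the multisections that define $W$. It satisfies $\sum_k\mathfrak m_k(x,\dots,x)=\mathfrak{PO}_{\mathfrak b}(e^{b_0+x})\cdot1$ for $x\in H^1(L;\Lambda_+)$.
* The structure $\mathfrak m^{\mathfrak c}$ uses continuous families of multisections that are invariant under cyclic permutation of the boundary points.

The two perturbations are joined by a one-parameter family, and all of these are compatible with forgetting input boundary points. The family defines an $A_\infty$ structure $\tilde{\mathfrak m}$ on the invariant forms on $[0,1]\times L$. In it, $b_+$ extends to a weak bounding cochain $\tilde b$, with other end $b^{\mathfrak c}_+$.

Deform the three structures by these cochains. At both ends the differential vanishes, and $x\cup x'=(-1)^{\deg x(\deg x'+1)}\mathfrak m_2(x,x')$ is an associative product. Restriction to the two ends induces a parity-preserving ring isomorphism $\mathfrak f$ from the first algebra to the second.

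The second algebra is Frobenius for the Poincaré pairing of $L$. Take a homogeneous basis $e_i$ with $e_0=1$, let $(g^{ij})$ be the inverse of $(\langle e_i,e_j\rangle)$, and put
$$Z(\mathfrak y)=\sum(-1)^{\deg e_{i_1}\deg e_{j_2}+\frac{n(n-1)}2}g^{i_1j_1}g^{i_2j_2}g^{i_30}g^{j_30}\langle e_{i_1}\cup e_{i_2},e_{i_3}\rangle\langle e_{j_1}\cup e_{j_2},e_{j_3}\rangle.\tag{1.2}$$
In the Morse case, the *residue pairing* makes the idempotents $1_{\mathfrak y}$ of $\mathrm{Jac}(\mathfrak{PO}_{\mathfrak b})\otimes\Lambda$ orthogonal, with $\langle1_{\mathfrak y},1_{\mathfrak y}\rangle_{\rm res}=Z(\mathfrak y)^{-1}$.

Section 2.1 also defines a $\mathcal B$-linear map $K:\mathcal Q\to\mathcal R$, which is the equivariant Kodaira–Spencer map, and a series $c\in\mathcal R$ counting framed disks. Let $E=\sum\varphi_i*\varphi^i\in\mathcal Q$ be the Euler class, where $\varphi_i$ and $\varphi^i$ are dual bases of $H_{\mathbb T}$ over $\mathbb C[\lambda]$. We deduce Theorem 1.1.1 from the next three statements.

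**Theorem 1.3.1.** *$K$ is an isomorphism of graded rings, and $K(\lambda_k)=W_k$.*

**Theorem 1.3.2.** *$c^2K(E)=\operatorname{Hess}W$ in $\mathcal R$.*

**Theorem 1.3.3.** *At a nondegenerate critical point, $Z(\mathfrak y)=\operatorname{Hess}\mathfrak{PO}_{\mathfrak b}(\mathfrak y)/c(\mathfrak y)^2$.*

### 1.4. Projective space: an example

Let $X=\mathbb CP^n$ and $t=0$. Then $z_1\cdots z_{n+1}=Q$, and for degree reasons $W=\sum z_j$ and $c=1$. Theorem 1.3.1 gives $D_1*\dots*D_{n+1}=Q$. The class $E$ is the $n$-th elementary symmetric polynomial in the $D_j$. By the Cauchy–Binet formula, $\operatorname{Hess}W$ is the same polynomial in the $z_j$, as Theorem 1.3.2 asserts. At $\lambda=0$ all $z_j$ equal one element $h$, and the idempotents have squared norm $1/((n+1)h^n)$.

## 2. Ring isomorphism

### 2.1. Disks modulo the torus

Let $s_j$ be the invariant section of $\mathcal O(D_j)$ that vanishes on $D_j$. For $0\ne I\in\mathcal I$, we constrain an interior point to $D^I$ by adding the equations $\bigoplus s_j^{\oplus I_j}=0$ to the Kuranishi map. For squarefree $I$ this is the fiber product with a face. Constant disks never satisfy such a constraint.

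The points carrying $\mathbf t$ have the given obstruction spaces. Any further interior point, and any framing, is added by pulling those spaces back.

For a list $\mathbf I$ of $l$ constraints, put $\|\mathbf I\|=2\sum(|I|-1)$. Define
$$\mathcal N(\beta;\mathbf I)=\mathcal M_{1;l}(\beta;\mathbf I)/\mathbb T,\qquad\dim\mathcal N=\mu(\beta)-2-\|\mathbf I\|.$$

**Definition 2.1.1.** Consider a disk with no boundary marked points and with one extra interior point, the *center*. The *main component* is the disk component that carries the center, or the sphere tree containing it. A *framing* identifies the main component with the unit disk so that the center, or the node leading to it, is $0$. Let $\mathcal F(\beta;\mathbf I)$ be the space of stable framed disks.

The torus acts freely on $\mathcal F$, and $S^1$ rotates the framing. For $\nu=0,1$ put
$$\mathcal F^\nu(\beta;\mathbf I)=(\mathcal F(\beta;\mathbf I)\times S^{2\nu+1})/(\mathbb T\times S^1),\qquad\dim\mathcal F^\nu=\mu(\beta)+2\nu-\|\mathbf I\|.$$
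Thus $\mathcal F^0=\mathcal F/\mathbb T$, and $\mathcal F^1$ is a bundle over $\mathbb CP^1$ with fiber $\mathcal F^0$.

Since $L$ is a free orbit, $(M'\times_LM'')/\mathbb T=M'/\mathbb T\times M''/\mathbb T$ for $\mathbb T$-spaces over $L$. Forgetting where a boundary node lies on the first factor therefore gives maps
$$\partial\mathcal N(\beta;\mathbf I)\to\coprod\mathcal N(\beta';\mathbf I')\times\mathcal N(\beta'';\mathbf I''),\qquad\partial\mathcal F^\nu(\beta;\mathbf I)\to\coprod\mathcal F^\nu(\beta';\mathbf I')\times\mathcal N(\beta'';\mathbf I'').\tag{2.1}$$
Their fibers are intervals and circles, respectively. In both cases the base has dimension two less than the original space.

The invariant trivialization of $TL$ identifies the index of the linearized operator with the sum of $\operatorname{Lie}\mathbb T$ and a complex index [FOOO3, Chapter 8]. This orients all these spaces, compatibly with gluing at interior nodes. All dimensions are even, so the orientation signs in (2.1) do not depend on the classes or the constraints.

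Choose a classifying map $\kappa$ for the free $\mathbb T$-action on $(\mathcal F\times S^{2\nu+1})/S^1$. Together with evaluation at the center, it maps $\mathcal F^\nu$ to a finite-dimensional approximation $X_{\mathbb T}$ of the Borel construction. For a rational class $\alpha\in H_{\mathbb T}$, let $\mathcal F^\nu(\beta;\mathbf I;\alpha)$ be the fiber product with a cycle dual to $\alpha$.

Call a system of transversal multisections and maps $\kappa$ *admissible* if on the boundary it is pulled back along (2.1), with $\kappa$ taken from the first factor. The multisections that define $\mathfrak{PO}_{\mathfrak b}$ in [FOOO2] are an admissible system for $\mathcal N$. We write $\#$ for the count of a perturbed space of dimension zero, and set it to $0$ in other dimensions.

**Lemma 2.1.2.**

1. *Admissible systems exist. The counts do not depend on the system, on the cycle representing $\alpha$, or on the obstruction spaces satisfying Condition 1.2.1.*
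2. *Adding a point constrained to $D_j$ multiplies a count by $\beta\cdot D_j$.*

*Proof.* (1) Construct the system by induction on the area and the number of points. The map $\kappa$ extends because $E\mathbb T$ is highly connected. The same induction joins two systems by one over $[0,1]$.

An extra end of the resulting one-dimensional cobordism would lie over two factors whose dimensions add up to $-2$. Both dimensions are even, so one is at most $-2$. That factor is empty after perturbation, even in a one-parameter family. For a chain joining two cycles, the dimensions add up to $-1$ and one factor is again empty.

Now let $\iota$ and $\iota'$ be the inclusions of two obstruction spaces into the $(0,1)$-forms. At time $s\in[0,1]$ use the charts given by
$$\bar\partial w=(1-s)\iota(\eta)+s\,\iota'(\eta'),$$
where $w$ is the map and $(\eta,\eta')$ lies in the abstract direct sum. These charts are regular and satisfy Condition 1.2.1. At $s=0,1$ they are stabilizations of the given charts. So the same cobordism argument applies.

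(2) Pull the perturbations back along the map that forgets the new point, and perturb $s_j$ compatibly with the boundary. This system is admissible. The fiber over a perturbed curve is its domain, on which $s_j$ has $\beta\cdot D_j$ zeros and none on the boundary. ∎

The proof of (1) applies to any collection of even-dimensional spaces whose boundaries have the second form in (2.1).

**Definition 2.1.3.** For $a=D^I\ne1$ put
$$W=\sum_{\beta,l}\frac{z^\beta}{l!}\,\#\mathcal N(\beta;\mathbf t^l),\qquad K(a)=\sum_{\beta,l}\frac{z^\beta}{l!}\,\#\mathcal N(\beta;a,\mathbf t^l),$$
$$\Theta_\nu(\alpha)=\sum_{\beta,l}\frac{z^\beta}{l!}\,\#\mathcal F^\nu(\beta;\mathbf t^l;\alpha),\qquad\Theta_0(a,\alpha)=\sum_{\beta,l}\frac{z^\beta}{l!}\,\#\mathcal F^0(\beta;a,\mathbf t^l;\alpha).$$
Set $K(1)=1$ and $\Theta_0(1,\alpha)=0$, and extend $\mathcal B$-linearly to $\mathcal Q$. Put $c=\Theta_0(1)$.

By the dimension formulas these series lie in $\mathcal R$, the map $K$ preserves degrees, $\deg W=1$ and $\deg c=0$. Modulo $\mathfrak n$, only the classes $\beta_j$ contribute to $W$, and only constant disks contribute to $c$. With Lemma 2.1.2(2) this gives
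$$W\equiv\sum z_j,\quad c\equiv1,\quad K(D_j)\equiv z_j\pmod{\mathfrak n},\qquad K(\lambda_k)=W_k,\qquad\Theta_0(\lambda_k,\alpha)=\partial_k\Theta_0(\alpha).\tag{2.2}$$

### 2.2. The argument principle

**Proposition 2.2.1.** *For all $a,\alpha\in\mathcal Q$,*
$$\Theta_0(a*\alpha)=K(a)\,\Theta_0(\alpha),\tag{2.3}$$
$$\Theta_1(a*\alpha)=K(a)\,\Theta_1(\alpha)+\Theta_0(a,\alpha).\tag{2.4}$$

*Proof.* By linearity we may assume that $a\neq1$ and $\alpha$ are monomials. Consider a space $Y=\mathcal F^\nu(\beta;a,\mathbf I;\alpha)$ of dimension two. Perturb it admissibly and transversally on every stratum. It becomes a compact oriented weighted branched surface with boundary.

Let $\zeta$ be the position in the closed unit disk of the point carrying $a$, or of the node of the main component that leads to it. Let $\sigma$ be a generic linear form on $\mathbb C^{\nu+1}\supset S^{2\nu+1}$. We let $S^1$ act so that both have weight one. Then both are sections of the same line bundle on $Y$, and by transversality neither vanishes on $\partial Y$. The argument principle gives
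$$\#\zeta^{-1}(0)=\operatorname{wind}_{\partial Y}(\zeta/\sigma)+\#\sigma^{-1}(0).\tag{2.5}$$
We identify the three terms.

*Zeros of $\sigma$.* There are none if $\nu=0$. If $\nu=1$, they form the fiber over a generic point of $\mathbb CP^1$. This is $\mathcal F^0(\beta;a,\mathbf I;\alpha)$ with an admissible perturbation, so it contributes $\Theta_0(a,\alpha)$.

*The boundary.* By (2.1), $\partial Y$ is a union of circles, one over each point of the products of two zero-dimensional factors. Along a circle the node goes once around the main component, and nothing else changes. If the point carrying $a$ belongs to the first factor, $\zeta/\sigma$ is constant. If it belongs to the second, $\zeta$ is the position of the node and winds once. So the boundary contributes $K(a)\Theta_\nu(\alpha)$, up to a universal sign.

To fix the sign, take $Y=\mathcal F^0(\beta_j;D_j;1)$. This is the disk of Blaschke factors, parametrized by their zero $\zeta$. Its boundary is one positively oriented circle lying over $\mathcal F^0(0)\times\mathcal N(\beta_j;D_j)$, which counts $+1$. So the sign is $+$.

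*Zeros of $\zeta$.* The section $\zeta$ vanishes exactly when the center and the point carrying $a$ lie on a sphere tree attached at $0$. Cut at a node that separates these two points from the main component, and make that node the new center. This presents $\zeta^{-1}(0)$ as the image of zero-dimensional spaces $\mathcal D$. A point of $\mathcal D$ consists of:

* a stable sphere of class $A$, with constraints $a$, $\alpha$, $\mathbf I'$ and one further marked point;
* a framed disk of class $\beta-A$, with constraints $\mathbf I''$, whose center meets that marked point.

By transversality a perturbed point of $\mathcal D$ has only this one node, and the gluing parameter is a local coordinate on $Y$ there. Moreover $\zeta$ is the complex gluing parameter times a nonvanishing continuous function. So the local degree is one, and $\#\zeta^{-1}(0)=\sum\#\mathcal D$.

The boundaries of the spaces $\mathcal D$ have the second form in (2.1), and the perturbations restricted from $Y$ are admissible. By Lemma 2.1.2(1) we may compute $\#\mathcal D$ with other choices. Take $\kappa$ from the disk factor. Then $\mathcal D$ is the fiber product over $X_{\mathbb T}$ of $\mathcal F^\nu(\beta-A;\mathbf I'')$ with the Borel family of constrained sphere spaces. Give it the fiber product structure, and perturb the sphere factor first.

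The virtual cycle of the sphere factor represents, by definition, the term of $a*\alpha$ indexed by $A$ and $\mathbf I'$. Summing over $A$ and over the splittings of $\mathbf I$, the zeros of $\zeta$ contribute $\Theta_\nu(a*\alpha)$.

Summing (2.5) with the weights $z^\beta/l!$ gives (2.3) for $\nu=0$ and (2.4) for $\nu=1$. ∎

### 2.3. The Kodaira–Spencer map is a ring isomorphism

*Proof of Theorem 1.3.1.* Taking $\alpha=1$ in (2.3) gives $\Theta_0=cK$. Hence $cK(a*\alpha)=cK(a)K(\alpha)$. Since $c$ is a unit by (2.2), $K$ is a ring homomorphism.

Modulo $\mathfrak n$, it is the homomorphism of Stanley–Reisner rings that sends $D_j$ to $z_j$. This is bijective, so $K$ is bijective by completeness. The formula for $K(\lambda_k)$ is in (2.2). ∎

*Proof of Theorem 1.1.1(1).* We specialize by (1.1). Each Laurent monomial is a scalar multiple of exactly one $z^I$, $I\in\mathcal I$. The valuation of $z^I$ over $u$ is $\sum I_j\ell_j(u)$. Its infimum on $P$ is zero, and it tends to infinity with $|I|$, uniformly on compact subsets of $\operatorname{Int}P$. Therefore $R=\prod_I\Lambda_0z^I$, with the product topology. Put $\widehat H=\prod_I\Lambda_0D^I$.

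A term $Q^At^rz^I$ or $Q^At^rD^I$ of degree $d$ satisfies
$$|I|=d-c_1(A)+\sum r_J(|J|-1).$$
For fixed $d$ and $I$, and bounded $\omega(A)$, only finitely many pairs $(A,r)$ occur. So homogeneous elements of $\mathcal R$ and $\mathcal Q$ specialize to $R$ and $\widehat H$. For fixed $I$ and bounded $\omega(A)$, the degree $d$ is bounded above. So the degree-preserving maps $K$ and $K^{-1}$ specialize to continuous, mutually inverse maps between $\widehat H$ and $R$.

The specialization of $K$ turns multiplication by $\lambda_k$ into multiplication by $y_k\partial\mathfrak{PO}_{\mathfrak b}/\partial y_k$. Since $H_{\mathbb T}$ is graded and finite free over $\mathbb C[\lambda]$, the submodule $\sum\lambda_k\widehat H$ is closed, with quotient $H(X;\Lambda_0)$. Hence the Jacobian ideal is already closed, and $K$ induces a bijection
$$H(X;\Lambda_0)\to\mathrm{Jac}(\mathfrak{PO}_{\mathfrak b}).$$

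It is multiplicative, because at $\lambda=0$ the product $*$ specializes to $\cup^{\mathfrak b}$ by the divisor axiom. Finally, $K(D^J)=\partial W/\partial t_J$ for faces with $|J|\ge2$, and $K(D_j)$ specializes to $\partial\mathfrak{PO}_{\mathfrak b}/\partial w_j$ by Lemma 2.1.2(2). So this bijection is $\mathfrak{ks}_{\mathfrak b}$, for every choice of the basis of faces. ∎

## 3. Coincidence of pairings

### 3.1. Euler class and Hessian determinant

*Proof of Theorem 1.3.2.* Give $\lambda$ a complex value $\xi$ at which no tangent weight of a fixed point vanishes. The algebra $\mathcal Q_\xi=\mathcal Q/(\lambda-\xi)$ is finite free over $\mathcal B$. Modulo $\mathfrak n$ it is a product of copies of $\mathbb C$, one for each vertex of $P$. Lifting idempotents, it is a product of copies of $\mathcal B$. Such $\xi$ are Zariski dense, so it suffices to prove the identity on each factor.

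Fix a vertex $p$. Number the facets so that the first $n$ contain $p$, and use $v_1,\dots,v_n$ as the lattice basis. This does not change $\operatorname{Hess}W$. Let $e$ be the idempotent at $p$, and put
$$\theta=\langle e,e\rangle,\qquad\chi(\alpha)=\langle\alpha,e\rangle/\theta,\qquad\bar f=\chi(K^{-1}f)\quad(f\in\mathcal R).$$
Then $f\mapsto\bar f$ is a $\mathcal B$-algebra homomorphism with $\bar W_k=\xi_k$. Computing $E$ in the basis of idempotents gives $\chi(E)=1/\theta$. Put $H=(\bar W_{kl})$. We must show that
$$\rho=\frac{\bar c^{\,2}}{\theta\det H}$$
equals $1$.

Modulo $\mathfrak n$ we have $\bar z_k\equiv\xi_k$ for $k\le n$ and $\bar z_j\equiv0$ for $j>n$. Hence $H\equiv\operatorname{diag}(\xi_k)$. The fixed point formula gives $\theta\equiv1/(\xi_1\cdots\xi_n)$. So $\rho\equiv1$, and it remains to show that $\rho$ is constant.

*A derivation.* Let $\delta$ multiply $z^\beta t^r$ by $\sum_j\ell_j(p)\,\beta\cdot D_j+|r|$. On $\mathcal B$ it multiplies $Q^At^r$ by $\omega(A)/2\pi+|r|$, so its kernel there is $\mathbb C$. It acts on $\mathcal Q$ and $\mathcal Q_\xi$ through the coefficients, and satisfies the Leibniz rule for the pairing. Put $a=\sum\ell_j(p)D_j+\mathbf t$. By Lemma 2.1.2(2),
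$$\delta W=K(a),\qquad\delta(\Theta_0(\alpha))=\Theta_0(a,\alpha)+\Theta_0(\delta\alpha).\tag{3.1}$$

Every $z^\beta$ in $\mathcal R$ equals $Q^A\prod_{k\le n}z_k^{(\partial\beta)_k}$ after clearing denominators. Here $A\in\mathrm{NE}$, by the area computation of Section 1.2 at $p$. Since $\delta z_k=0$ for $k\le n$, we obtain the chain rule
$$\delta\bar f=\overline{\delta f}+\sum_kx_k\bar f_k,\qquad x_k=\delta\bar z_k/\bar z_k.\tag{3.2}$$
Put $F=K(a)-\chi(a)$, so that $\bar F=0$. Applying (3.2) to $W_l$ and to $W_{ll'}$ gives
$$\bar F_l=-\sum_kx_kH_{kl},\qquad\delta H_{ll'}=\bar F_{ll'}+\sum_kx_k\bar W_{kll'}.\tag{3.3}$$

*The two relations.* Lift $e$ to $\tilde e\in\mathcal Q$. Since $a*e=\chi(a)e$, there are $\alpha^k\in\mathcal Q$ with
$$(a-\chi(a))*\tilde e=\sum_k(\lambda_k-\xi_k)*\alpha^k.$$
Put $g=\Theta_0(\tilde e)$ and $h^k=\Theta_0(\alpha^k)$. Note that $\bar g=\bar c$. Apply $\Theta_0$ and $\Theta_1$ to the last equation, using Proposition 2.2.1 and (2.2). In the second case the terms containing $\Theta_1$ are multiples of $F$ or of $W_k-\xi_k$, so they vanish under the bar. We get
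$$Fg=\sum_k(W_k-\xi_k)h^k,\qquad\overline{\Theta_0(a,\tilde e)}=\sum_k\overline{\partial_kh^k}.\tag{3.4}$$

Differentiate the first equation once and apply the bar. With (3.3) this gives $\bar h^k=-\bar c\,x_k$. Differentiating twice gives
$$\bar F_{ll'}\bar c+\bar F_l\bar g_{l'}+\bar F_{l'}\bar g_l=\sum_k\Big(\bar W_{kll'}\bar h^k+H_{kl}\overline{\partial_{l'}h^k}+H_{kl'}\overline{\partial_lh^k}\Big).$$
Contract with $\frac12H^{-1}$ and use (3.3). The result is
$$\sum_k\overline{\partial_kh^k}+\sum_kx_k\bar g_k=\frac{\bar c}2\,\frac{\delta\det H}{\det H}.\tag{3.5}$$

Now apply (3.2) to $g$, and use (3.1), (3.4) and (3.5):
$$\delta\bar c=\overline{\Theta_0(a,\tilde e)}+\sum_kx_k\bar g_k+\bar c\,\chi(\delta e)=\frac{\bar c}2\left(\frac{\delta\det H}{\det H}+\frac{\delta\theta}\theta\right).$$
The last step also uses $\delta\theta=2\langle\delta e,e\rangle$. Thus $\delta\rho=0$, so $\rho\in\mathbb C$ and $\rho=1$. ∎

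### 3.2. The trace on Floer cohomology

Let $\mathfrak y$ be a critical point, and use the notation of Section 1.3.

**Lemma 3.2.1.** *For every $x\in H(L;\Lambda_0)$ we have $\int_L\mathfrak f(x)=c(\mathfrak y)\int_Lx$.*

*Proof.* As in the construction of the $A_\infty$ structures, we fix an arbitrary energy bound and work modulo the corresponding power of $T$.

Consider $\mathcal M_{k+1;l+1}(\beta)$, with boundary points $p_0,\dots,p_k$, with $l$ points carrying $\sum w_JD^J$, and with an unconstrained center. Choose perturbations of $[0,1]\times\mathcal M_{k+1;l+1}(\beta)$ inductively, compatibly with forgetting $p_1,\dots,p_k$. On a boundary stratum, the factor containing the center carries the perturbation under construction. The other factor carries the perturbation defining $\tilde{\mathfrak m}$, with the node as its output. We prescribe the two ends as follows.

* At $0$, frame the main component by placing $p_0$, or the node leading to it, at $1$. Forget the boundary points, and pull back an admissible multisection from $\mathcal F^0$.
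* At $1$, forget the center and pull back the cyclic perturbation. This obeys the boundary rule because, by cyclic symmetry, the node may be taken as the output.

Let $\tilde x$ be a cocycle for the $\tilde b$-deformed differential, with ends $x$ and $\mathfrak f(x)$. Apply Stokes' theorem to
$$\mathrm{ev}_0^*\tilde x\wedge\mathrm{ev}_1^*\tilde b\wedge\dots\wedge\mathrm{ev}_k^*\tilde b,$$
and sum over $k$, $l$ and $\beta$ with the weights and signs of the $A_\infty$ operations.

The bubbles containing $p_0$, together with $d\tilde x$, insert the deformed differential of $\tilde x$, which is zero. The other bubbles, together with $d\tilde b$, insert $\sum_j\tilde{\mathfrak m}_j(\tilde b,\dots,\tilde b)$ at one of $p_1,\dots,p_k$. This is a constant function, so its contribution vanishes on forgetting that point. Hence the sums of integrals at the two ends agree.

At $1$, the integrand is pulled back along the map forgetting the center, whose fibers have positive dimension. The only term that survives is the constant disk with $k=l=0$, which gives $\int_L\mathfrak f(x)$.

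At $0$, a component of $x$ of degree $d$ can contribute only if $d=n+\dim\mathcal F^0$. Spaces of negative dimension are empty, so $d=n$ and $\dim\mathcal F^0=0$. Each point of $\mathcal F^0$ is a free orbit, and contributes $\int_Lx$. Integrating over the positions of $p_1,\dots,p_k$ gives $(\partial\beta\cap b_+)^k/k!$, as it does for the potential function. The total is $c(\mathfrak y)\int_Lx$. ∎

### 3.3. Clifford algebra and the invariant $Z$

*Proof of Theorem 1.3.3.* First use the structure $\mathfrak m$. Differentiating $\sum_k\mathfrak m_k(x,\dots,x)=\mathfrak{PO}_{\mathfrak b}(e^{b_0+x})\cdot1$ twice at $b_+$ shows that the anticommutators of the standard one-forms are the entries of the Hessian matrix at $\mathfrak y$. Diagonalize this matrix by an element of $SL_n(\Lambda)$. We get anticommuting one-forms $\gamma_1,\dots,\gamma_n$ with
$$\gamma_k^2=d_k,\qquad2^nd_1\cdots d_n=\operatorname{Hess}\mathfrak{PO}_{\mathfrak b}(\mathfrak y)\ne0.$$

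A nonconstant disk lowers the degree of a product by $\dim\mathcal N+2\ge2$. So the ordered products $\gamma_S$, for $S\subset\{1,\dots,n\}$, agree with wedge products up to sign and terms of lower degree. They therefore form a basis, and $\Gamma=\gamma_1\cdots\gamma_n$ has integral $\pm1$.

Transport these elements by $\mathfrak f$ to the Frobenius algebra, and put $\tau=\int_L$. Then $\langle x,x'\rangle=\tau(x\cup x')$, and $\tau(\Gamma)=\pm c(\mathfrak y)$ by Lemma 3.2.1. For $k\notin S$, the supercommutator of $\gamma_k$ and $\gamma_k\gamma_S$ is $2d_k\gamma_S$. The pairing is graded symmetric, so $\tau(\gamma_S)=0$ unless $\gamma_S=\Gamma$. Nondegeneracy of the pairing now gives $c(\mathfrak y)\ne0$ and
$$\sum g^{ij}e_i\otimes e_j=\tau(\Gamma)^{-1}\sum_S\gamma_S\otimes\Gamma\gamma_S^{-1}.$$

Let $\varepsilon(x)=\sum_i\langle x,e_i\rangle g^{i0}$ be the coefficient of $e_0$ in $x$. It is an even functional with $\varepsilon(1)=1$. Formula (1.2) becomes
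$$c(\mathfrak y)^2Z=\sum_{S,S'}(-1)^{|S|(n-|S'|)+\frac{n(n-1)}2}\,\varepsilon(\gamma_S\gamma_{S'})\,\varepsilon(\Gamma\gamma_S^{-1}\Gamma\gamma_{S'}^{-1}).$$
Only pairs with $|S|\equiv|S'|\pmod 2$ contribute. We have $\gamma_S^{-1}\Gamma=(-1)^{|S|(n-1)}\Gamma\gamma_S^{-1}$ and $\Gamma^2=(-1)^{n(n-1)/2}d_1\cdots d_n$. So the signs cancel, and
$$c(\mathfrak y)^2Z=d_1\cdots d_n\sum_{S,S'}\varepsilon(\gamma_S\gamma_{S'})\,\varepsilon(\gamma_S^{-1}\gamma_{S'}^{-1}).$$

Let $U$ be the symmetric difference of $S$ and $S'$, which has even size. The summand equals $(-1)^{|S\cap U|}\varepsilon(\gamma_U)\varepsilon(\gamma_U^{-1})$. For fixed $U\ne\emptyset$ the sum over $S$ is zero, and for $U=\emptyset$ it is $2^n$. Hence $c(\mathfrak y)^2Z=2^nd_1\cdots d_n$. ∎

### 3.4. Poincaré duality and the residue pairing

*Proof of Theorem 1.1.1(2).* Identify $H(X;\Lambda)$ with $\mathrm{Jac}(\mathfrak{PO}_{\mathfrak b})\otimes\Lambda$ by part (1). The identity of Theorem 1.3.2 is homogeneous, so it specializes to
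$$c^2E=\operatorname{Hess}\mathfrak{PO}_{\mathfrak b},$$
where $E$ is now the Euler class of $(H(X;\Lambda),\cup^{\mathfrak b})$.

The characters of this algebra are the evaluations at critical points. Indeed, $\mathrm{Jac}(\mathfrak{PO}_{\mathfrak b})$ is finite free over $\Lambda_0$, so a character maps it continuously into $\Lambda_0$. The powers of $z_j$ tend to zero, so $z_j$ is sent to a nonzero element of $\Lambda_+$. The character is therefore evaluation at a point over $\operatorname{Int}P$, and that point is critical. The converse is clear.

Suppose $\mathfrak{PO}_{\mathfrak b}$ is Morse. Then $E$ vanishes at no critical point, so it is invertible, since $\Lambda$ is algebraically closed. If $x$ is nilpotent, then $\langle Ex,x'\rangle$ is the trace of multiplication by $xx'$, which is zero for every $x'$. Hence $x=0$, and the algebra is the product of the fields $\Lambda\cdot1_{\mathfrak y}$.

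By the Frobenius property, distinct idempotents are orthogonal for the Poincaré pairing, and $E(\mathfrak y)=\langle1_{\mathfrak y},1_{\mathfrak y}\rangle^{-1}$. Theorem 1.3.3 now gives
$$\langle1_{\mathfrak y},1_{\mathfrak y}\rangle=\frac{c(\mathfrak y)^2}{\operatorname{Hess}\mathfrak{PO}_{\mathfrak b}(\mathfrak y)}=\frac1{Z(\mathfrak y)}=\langle1_{\mathfrak y},1_{\mathfrak y}\rangle_{\rm res}.\qquad∎$$

## References

[BDP] E. Bifet, C. De Concini, C. Procesi, *Cohomology of regular embeddings*, Adv. Math. 82 (1990).

[C] C.-H. Cho, *Products of Floer cohomology of torus fibers in toric Fano manifolds*, Comm. Math. Phys. 260 (2005).

[CCIT] T. Coates, A. Corti, H. Iritani, H.-H. Tseng, *Hodge-theoretic mirror symmetry for toric stacks*, arXiv:1606.07254.

[CLS] C.-H. Cho, S. Lee, H.-S. Shin, *Pairings in mirror symmetry between a symplectic manifold and a Landau–Ginzburg B-model*, arXiv:1810.11172.

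[CO] C.-H. Cho, Y.-G. Oh, *Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds*, Asian J. Math. 10 (2006).

[F] K. Fukaya, *Cyclic symmetry and adic convergence in Lagrangian Floer theory*, Kyoto J. Math. 50 (2010).

[FO] K. Fukaya, K. Ono, *Arnold conjecture and Gromov–Witten invariant*, Topology 38 (1999).

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Lagrangian Floer theory and mirror symmetry on compact toric manifolds*, Astérisque 376 (2016), arXiv:1009.1648.

[FOOO1] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Lagrangian Floer theory on compact toric manifolds I*, Duke Math. J. 151 (2010).

[FOOO2] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Lagrangian Floer theory on compact toric manifolds II: bulk deformations*, Selecta Math. 17 (2011).

[FOOO3] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Lagrangian intersection Floer theory: anomaly and obstruction*, AMS/International Press, 2009.

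[FOOO4] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Kuranishi structures and virtual fundamental chains*, Springer, 2020.

[G] A. Givental, *Equivariant Gromov–Witten invariants*, Internat. Math. Res. Notices (1996).

[GPS] S. Ganatra, T. Perutz, N. Sheridan, *Mirror symmetry: from categories to curve counts*, arXiv:1510.03839.

[H] K. Hugtenburg, *The cyclic open-closed map, u-connections and R-matrices*, arXiv:2205.13436.

[I] H. Iritani, *A mirror construction for the big equivariant quantum cohomology of toric manifolds*, arXiv:1503.02919.

[KLZ] Y. Kim, S.-C. Lau, X. Zheng, *T-equivariant disc potential and SYZ mirror construction*, arXiv:1906.11749.

[S] J. Smith, *Quantum cohomology and closed-string mirror symmetry for toric varieties*, arXiv:1802.00424.

[X] Y. Xiao, *Equivariant Lagrangian Floer theory on compact toric manifolds*, arXiv:2310.20202.
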